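\documentclass[amsmath,amssymb,twocolumn]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Provably Stable Embedded Solitons in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cubic nonlinear Schr\"odinger equation with a real potential admits continuous families of fully localized embedded solitons, in two and three dimensions, which are stable over infinite distances against all small perturbations of finite energy. No symmetry is imposed on the perturbation, and the perturbed field converges locally to a nearby embedded soliton. The solitons have low power and sit at a weak defect of a multimode waveguide. They exist for both signs of the nonlinearity. For the focusing sign they also exist in waveguides with no linear bound state. Earlier evidence for the stability of multidimensional embedded solitons was numerical.
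\end{abstract}

\maketitle

A solitary wave is called embedded if linear waves can propagate at its own frequency \cite{YMK,Champneys}. Because of this resonance, isolated embedded solitons tend to be only semi-stable, although stable families are known in one dimension (1D) \cite{Yang03}. Fully localized 2D embedded solitons were found by Yang \cite{Yang10}, who computed solitons of one parity inside a Bloch band of the other parity in a waveguide array. He inferred their stability from computed spectra and from simulations over finite distances. Further 2D examples followed \cite{Zeng,Huang}. Delgado and Mu\~noz Mateo then computed 3D families protected by rotational symmetry, one of which was found to be stable while another was not \cite{Delgado}. All these results are numerical. They leave open a possibility raised in \cite{Yang10}: once a perturbation breaks the symmetry, the nonlinearity might keep transferring power to the resonant waves. A slow transfer of this kind cannot be excluded by a finite simulation.

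More broadly, such solitons are nonlinear relatives of symmetry-protected bound states in the continuum \cite{Hsu}, and their stability lies outside the standard theory. The energy method \cite{GSS} needs a local minimum of the energy at fixed power, whereas these solitons are saddles with infinitely many negative directions. Saddles can be nonlinearly unstable even when they are linearly stable \cite{KPS}. Proofs based on dispersive decay \cite{SW} can handle an indefinite energy \cite{PS}, but guided radiation spreads in only one direction, which is too slow for these proofs when the nonlinearity is cubic. The closest rigorous work is that of Cuccagna and Maeda \cite{CM}, who used the virial method of Kowalczyk, Martel and Mu\~noz \cite{KMM} to treat small ground states of a 1D delta potential. Those states lie below the continuum.

In this paper we construct 2D and 3D embedded solitons and prove that they are orbitally and asymptotically stable. To our knowledge this is the first such proof. The idea is to use a defect which attracts one odd guided mode and repels all other waves. We take the form of the virial weight from \cite{KMM,CM} and add three ingredients: a correction which averages the defect over the transverse motion, a weighted Sobolev inequality for the multidimensional cubic term, and a power balance which replaces the positivity of the energy.

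Our model is the equation of \cite{Yang10} in dimension $d=2$ or $3$,
\begin{equation}\label{NLS}
iU_z+\nabla^2U+n(x,y)U+\sigma|U|^2U=0,
\end{equation}
with $x\in\mathbb R$, $y\in\mathbb R^{d-1}$ and $\sigma=\pm1$. It describes paraxial beams and Bose--Einstein condensates. Put $H=-\nabla^2-n$. Solitons are solutions $U=ue^{-i\mu z}$ with $u$ real and
\begin{equation}\label{stat}
Hu-\sigma u^3=\mu u .
\end{equation}
We write $\|\cdot\|$ for $L^2$ norms, $\ip{f}{r}=\int\bar fr$, and $P(U)=\|U\|^2$ for the power. The index is
\begin{equation}\label{index}
n=n_0(y)-\epsilon V(x,y)-b(x).
\end{equation}
The waveguide $n_0$ and the defect $V$ are real, smooth, bounded with all derivatives, and even in the first component $y_1$ of $y$. The words odd and even always refer to $y_1$. The defect vanishes for $|x|\ge1$. The optional barrier $b$ is smooth and compactly supported, with $0\le b\le1$ and $xb'\le0$.

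Let $h=-\nabla_y^2-n_0$ and $g(y)=\int V\,dx$. We impose three conditions.
\begin{itemize}
\item[(I)] On odd functions, the bottom of the spectrum of $h$ is a simple isolated eigenvalue $E_1$, with real normalized eigenfunction $\phi$.
\item[(II)] The defect attracts this mode: $\ip{\phi}{g\phi}=-2\alpha<0$.
\item[(III)] It repels all other waves: for some $c_0>0$, $g(y)\to g_\infty\ge c_0$ as $|y|\to\infty$, and $\ip{f}{gf}\ge c_0\|f\|^2$ for every $L^2$ eigenfunction $f\perp\phi$ of $h$.
\end{itemize}

For a concrete 2D example, fix a smooth real $\chi(x)$ supported in $(-1,1)$ with $\int\chi=1$, and take $V=\chi(x)g(y)$ with
\begin{equation}\label{example}
n_0=6\sech^2y,\qquad g=1-7\sech^2y\tanh^2y .
\end{equation}
The only eigenfunctions of $h$ are $\sech^2y$ and $\sech y\tanh y$, with eigenvalues $-4$ and $E_1=-1$. With $t=\tanh y$, their normalized densities are $\frac34(1-t^2)dt$ and $\frac32t^2dt$. The averages of $g$ are therefore $1/5$ and $-1/5$, and (I)--(III) hold. In 3D one can take
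\begin{align*}
n_0&=6\sech^2y_1+2\sech^2y_2,\\
g&=1-\tfrac{21}{2}\sech^2y_1\tanh^2y_1\sech^2y_2 .
\end{align*}
Now the eigenvalues are $-5$ and $E_1=-2$, the remaining odd spectrum is $[-1,\infty)$, and the averages are again $\pm1/5$.

We call a member $u$ of a soliton family \emph{fully stable} if there are $C,\delta_0>0$ with the following property. Whenever $\delta=\|U(0)-u\|_{H^1}\le\delta_0$, the solution exists for all $z\ge0$, and there are a phase $\theta(z)$ and a member $u_+$ of the family, with $\|u_+-u\|_{H^1}\le C\delta$, such that
\begin{gather}
\sup_{z\ge0}\|e^{i\theta}U-u\|_{H^1}\le C\delta,\label{orb}\\
\lim_{z\to\infty}\int_{|x|<R}|e^{i\theta}U-u_+|^2\,dx\,dy=0\label{asy}
\end{gather}
for every $R$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $d=2$ or $3$, assume (I)--(III), and fix a sufficiently small $\epsilon>0$.}

\emph{(a) For $b=0$ and $\sigma=\pm1$, there is a smooth family of odd solitons whose powers fill an interval $(0,P_0)$.}

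\emph{(b) For $\sigma=1$, there is a barrier $b$ such that $H$ has no eigenvalues, while Eq.~(\ref{stat}) has a smooth family of odd solitons whose powers fill an open interval.}

\emph{In both cases every soliton of the family decays exponentially in all directions, has $\mu$ in the interior of the continuous spectrum of $H$, and is fully stable. If $U(0)-u$ is even, then $|P(u_+)-P(u)|\le\delta^2$.}
\medskip

We begin the proof with the linear spectrum. Let $E_0$ be the bottom of the spectrum of $h$. Since $\phi$ changes sign, it is not a ground state, so $E_0<E_1$. The perturbation $\epsilon V+b$ has compact support in $x$. Hence the wave operators relative to $-\partial_x^2+h$ exist by Cook's criterion \cite{RS}, and the continuous spectrum of $H$ contains $[E_0,\infty)$. Any soliton with $E_0<\mu<E_1$ is thus embedded.

Let $H_0$ denote $H$ with $b=0$, and put
\[
\kappa=\alpha\epsilon,\qquad \psi_0=\sqrt\kappa\,e^{-\kappa|x|}\phi(y).
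\]
As in 1D weak-coupling theory \cite{Simon}, we claim that the odd spectrum of $H_0$ below $E_1$ is one simple eigenvalue $\lambda=E_1-k^2$, and that its normalized eigenfunction $\psi$ satisfies
\begin{equation}\label{weak}
k/\kappa\to1,\qquad \|(1+\kappa|x|)(\psi-\psi_0)\|\to0
\end{equation}
as $\epsilon\to0$.

To prove this, write $f=f_1(x)\phi+f^\perp$ with $f_1=\int\phi f\,dy$. Let $\Delta>0$ be the gap above $E_1$ in the odd spectrum of $h$. For $|x|\le1$ we have $|f_1(x)-f_1(0)|\le\|f_1'\|$. The terms of $\epsilon\int V|f|^2$ containing $f^\perp$ are bounded by $\frac\Delta2\|f^\perp\|^2+C\epsilon^2\int_{-1}^1|f_1|^2$. Thus for odd $f$,
\begin{multline}\label{form}
\ip{f}{(H_0-E_1)f}\ge(1-C\sqrt\epsilon)\|f_1'\|^2\\
-(2+C\sqrt\epsilon)\kappa|f_1(0)|^2+\tfrac\Delta2\|f^\perp\|^2 .
\end{multline}
The form is nonnegative when $f_1(0)=0$, and it equals $-\kappa^2+O(\epsilon^3)$ at $f=\psi_0$. The min-max principle gives exactly one eigenvalue, with $k^2\ge\kappa^2-O(\epsilon^3)$.

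Now put $f=\psi$ in (\ref{form}) and use $|\psi_1(0)|^2\le\|\psi_1\|\|\psi_1'\|\le\|\psi_1'\|$. This gives $k/\kappa\to1$ and $\|\psi_1'\|+\|\psi^\perp\|=O(\kappa)$. For $|x|\ge1$ the variables separate. There $\psi_1$ is a multiple of $e^{-k|x|}$ on each side, while $\|\psi^\perp(x,\cdot)\|$ decreases at least at the exponential rate $\sqrt\Delta$. Hence $\|(1+|x|)\psi^\perp\|=O(\kappa)$. On $[-1,1]$, $\psi_1$ varies by $O(\kappa)$, so normalization and a choice of sign give $\psi_1=\sqrt\kappa\,(1+o(1))$ there. This proves (\ref{weak}).

The solitons in (a) come from $\psi$ by the usual bifurcation \cite{RW}. Let $X_\nu$ and $Y_\nu$ consist of the real odd $f$ with $\cosh(\nu x)f$ in $H^2$ and $L^2$, respectively. Recall that $H^2\subset L^\infty$. We use the following fact. If $S=-\nabla^2+W$, with $W$ bounded and even, satisfies $S\ge c>\nu^2$ on odd functions, then $S:X_\nu\to Y_\nu$ is invertible, with a bound depending only on $c$, $\nu$ and $\|W\|_\infty$. Indeed, conjugation by $\cosh(\nu x)^{\pm1}$ lowers the real part of the form of $S$ by at most $\nu^2$.

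Apply this to $S=-\partial_x^2+h-\lambda\ge k^2$ with $\nu=k/2$. An odd $H^2$ solution of $(H_0-\lambda)f=F\in Y_\nu$ obeys $Sf=F-\epsilon Vf\in Y_\nu$, so it lies in $X_\nu$. Therefore $\psi\in X_\nu$, and $(f,c)\mapsto(H_0-\lambda)f-c\psi$ is an isomorphism from $(X_\nu\cap\psi^\perp)\times\mathbb R$ onto $Y_\nu$, where here $\psi^\perp$ means the orthogonal complement of $\psi$. Setting $u=s(\psi+f)$ in (\ref{stat}) gives
\[
(H_0-\mu)(\psi+f)=\sigma s^2(\psi+f)^3 .
\]
The implicit function theorem yields a solution smooth in $s^2$. With $v_s=\partial_su_s$ and $\Gamma=\int\psi^4$,
\begin{equation}\label{branch}
\begin{gathered}
u_s=s\psi+O(s^3),\quad v_s=\psi+O(s^2)\quad\text{in }X_{k/2},\\
\mu_s=\lambda-\sigma\Gamma s^2+O(s^4).
\end{gathered}
\end{equation}
For small $\epsilon$ and $s$ we have $E_0<\mu_s<E_1$. In the example (\ref{example}), $\mu_s$ is close to $-1$ and the continuum starts at $-4$.

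For (b) we use the known ability of a focusing nonlinearity to bind a leaky mode \cite{Moiseyev,TW}. Let $\sigma=1$, fix a small $s_0>0$, and consider $s_0\le s\le2s_0$. Put
\[
\gamma=s_0^{3/2},\qquad \beta=k^2+\tfrac12\Gamma s_0^2,
\]
and take a barrier with $b=\beta$ for $|x|\le\ell$ and $b=0$ for $|x|\ge2\ell$. We seek a soliton $u_s+f$ with propagation constant $\mu_s+\beta$, which lies in $(E_0,E_1-\Gamma s_0^2/4]$. With $W=\beta-b$ and $S_1=H_0-\mu_s-3u_s^2$, Eq.~(\ref{stat}) becomes
\begin{equation}\label{glue}
(S_1-W)f=Wu_s+3u_sf^2+f^3 .
\end{equation}

We solve it in $X_\nu$ with $\nu=3\gamma$. By first-order perturbation theory, the lowest odd eigenvalue of $S_1$ is $-2\Gamma s^2+O(s^4)$, and the rest of its odd spectrum lies above $k^2/2$. So $S_1$ is invertible on odd functions. It is also invertible from $X_\nu$ to $Y_\nu$ by the preceding argument, because multiplication by $\epsilon V-3u_s^2$ maps odd $L^2$ functions into $Y_\nu$. Next, $S_2=-\partial_x^2+h-\mu_s-W\ge\Gamma s_0^2/4>\nu^2$ on odd functions, so $S_2$ is invertible uniformly in $\ell$.

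Choose smooth functions $j_1,j_2$ of $x/\ell$ with $j_1^2+j_2^2=1$, $j_1=1$ for $|x|\le\ell/2$, and $j_1=0$ for $|x|\ge\ell$. Then $Wj_1=Vj_2=0$, while $u_s^2j_2$ and the derivatives of $j_1,j_2$ are $O(1/\ell)$. Hence $j_1S_1^{-1}j_1+j_2S_2^{-1}j_2$ is a left and right inverse of $S_1-W$ up to $O(1/\ell)$. It follows that $(S_1-W)^{-1}$ exists and is bounded uniformly for large $\ell$ and $s\in[s_0,2s_0]$. Moreover $Wu_s$ and $Wv_s$ tend to zero in $Y_\nu$ as $\ell\to\infty$. The contraction principle solves (\ref{glue}) with $f$ smooth in $s$, and $f,\partial_sf\to0$ in $X_\nu$, uniformly in $s$.

This barrier removes the linear bound state. For odd $f$, the identity
\[
\ip{f}{Hf}=\sum_{i=1,2}\big(\ip{j_if}{Hj_if}-\|j_i'f\|^2\big)
\]
gives, for large $\ell$,
\begin{equation}\label{nobound}
\ip{f}{(H-E_1)f}\ge(\beta-k^2-C\ell^{-2})\int_{|x|\le\ell}|f|^2\ge0 .
\end{equation}
All other eigenvalues will be excluded below.

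From now on $(u_s,\mu_s)$ denotes either family, restricted to $s_0\le s\le2s_0$, with $\gamma=s_0^{3/2}$ and $v_s=\partial_su_s$. In case (a), every small $s$ is interior to such an interval. Put $m=(1+|x|)e^{\gamma|x|}$. By (\ref{branch}), and for $\ell$ large enough in case (b),
\begin{equation}\label{close}
\|m^2(u_s/s-\psi)\|_p+\|m^2(v_s-\psi)\|_p\le Cs_0^2
\end{equation}
and $\|m^2\psi\|_p\le C$, for $p=2,\infty$, with $C$ independent of $s_0$. In particular $dP/ds=2\ip{u_s}{v_s}>0$.

These solitons are fully localized for the reason identified in \cite{Yang10}: all linear waves at their propagation constant have the opposite parity. Precisely, $H\ge E_1-k^2\psi\ip{\psi}{\cdot}$ on odd functions, and $u\to0$ at infinity. Thus $L_-=H-\mu-\sigma u^2\ge c>0$ on odd functions vanishing in a large ball. For every bounded radial Lipschitz function $\Omega$, the equation $L_-u=0$ gives Agmon's identity $\ip{\Omega u}{L_-\Omega u}=\|u\nabla\Omega\|^2$ \cite{Agmon}. Take $\Omega=\min(e^{\nu|(x,y)|},M)$, cut off near that ball, with $\nu^2<c$, and let $M\to\infty$. We obtain $e^{\nu|(x,y)|}u\in L^2$, and interior elliptic estimates give pointwise exponential decay.

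Parity does not explain stability. The soliton can pump pairs of even waves whose propagation constants add up to $2\mu$, and this process respects both conservation laws. We must show that radiation leaves the soliton before it is appreciably amplified. This takes three estimates, in which $C$ is independent of $\epsilon$, $\gamma$ and $b$.

The first estimate says that a wave crossing the defect slowly feels only a transverse average of it. For a bounded operator $M$ on $L^2(dy)$, define
\[
A_t(M)=\frac1t\int_0^te^{it'h}Me^{-it'h}dt',\quad A_\infty(M)=\sum_E\Pi_EM\Pi_E,
\]
where the $\Pi_E$ are the eigenprojections of $h$. We claim that
\begin{equation}\label{avg}
A_t(g)\to D:=g_\infty+A_\infty(g-g_\infty)
\end{equation}
in operator norm as $t\to\infty$.

For compact $M$, $A_t(M)\to A_\infty(M)$ in norm. This form of the RAGE theorem \cite{RS} follows from the mean ergodic theorem for Hilbert--Schmidt $M$, and then by density. The multiplier $q=g-g_\infty$ is not compact, but its free average $A^0_\tau(q)$, formed with $-\nabla_y^2$ in place of $h$, is. To see this we may assume, by uniform approximation, that $\hat q$ is bounded with compact support. The Fourier kernel of $A^0_\tau(q)$ is then bounded by a constant times
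\[
|\hat q(p-p')|\min\Big(1,\frac{2}{\tau\,\big||p|^2-|p'|^2\big|}\Big).
\]
The part with $|p|\le R$ is Hilbert--Schmidt. For the remaining part, the row and column integrals tend to zero uniformly as $R\to\infty$, by dominated convergence in $p-p'$. Its norm therefore tends to zero by Schur's test.

Duhamel's formula gives $\|A_\tau(q)-A^0_\tau(q)\|\le C\tau$. Also $\|A_t(A_\tau q)-A_t(q)\|\le C\tau/t$ and $A_\infty(A_\tau q)=A_\infty(q)$. Since $A_t$ and $A_\infty$ do not increase norms,
\[
\limsup_{t\to\infty}\|A_t(q)-A_\infty(q)\|\le2C\tau .
\]
Letting $\tau\to0$ proves (\ref{avg}).

By (II) and (III), $D\phi=-2\alpha\phi$, and $D\ge c_0$ on the orthogonal complement of $\phi$. (Any eigenfunction at $E_1$ orthogonal to $\phi$ is even, so $g$ does not couple it to $\phi$.) Put $c_1=\frac14\min(\frac12,c_0,\alpha)$, and fix $t$ so that $\tilde g=A_t(g)$ satisfies $\|\tilde g-D\|\le c_1/2$. The operator
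\[
K=\int_0^t(1-t'/t)\,e^{it'h}ge^{-it'h}dt'
\]
is bounded, self-adjoint and independent of $\epsilon$, and it preserves $H^2$. Integration by parts gives $i[h,K]=\tilde g-g$.

The second estimate is a virial inequality. For $0<\gamma\le\epsilon^2$, let
\[
\zeta=e^{-\gamma|x|},\quad a=\int_0^x\zeta^2dx',\quad T=a\partial_x+\tfrac12a' .
\]
For $r\in H^1$ write $w=\zeta r$ and $\xi=r(0,\cdot)$, and define
\begin{align*}
N^2&=\|w_x\|^2+\epsilon\|\xi\|^2,\\
J&=\ip{r}{(-iT+\epsilon\chi K)r},
\end{align*}
with $\chi$ as above. The quantity $N$ controls $r$ near the defect. Indeed, Hardy's inequality $\|(w-\xi)/x\|\le2\|w_x\|$ gives
\begin{equation}\label{hardy}
\kappa\,\|w/(1+\kappa|x|)\|\le CN .
\end{equation}

Suppose that $ir_z=(H-c(z))r+F$, where $c$ is real and continuous, $r$ is continuous in $H^1$, and $F$ is continuous in $L^2$. Then
\begin{equation}\label{virial}
\frac{dJ}{dz}=B(r)+2\re\ip{Tr}{F}+2\epsilon\im\ip{\chi Kr}{F},
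\end{equation}
where $B$ is the form of the commutator $i[H,-iT+\epsilon\chi K]$:
\begin{align}
B={}&2\|w_x\|^2-2\gamma\|\xi\|^2-\int a(\epsilon V_x+b')|r|^2\nonumber\\
&+\epsilon\ip{r}{\chi(\tilde g-g)r}+2\epsilon\im\ip{\chi'Kr}{r_x}\nonumber\\
&+\epsilon^2\ip{r}{i\chi[V,K]r}.\label{B}
\end{align}
Here $T$ commutes with $h$. The first two terms arise from $2\int a'|r_x|^2+\re\int a''\bar rr_x$ on substituting $\zeta r_x=w_x+\gamma\sgn(x)w$. The calculation is justified by doing it for $(1+\tau H)^{-1}r$ and letting $\tau\to0^+$, since all terms are continuous in $(r,F)\in H^1\times L^2$.

The barrier term in (\ref{B}) is nonnegative. On $|x|\le1$ we have
\[
\|r(x,\cdot)-\xi\|+\|r_x\|_{L^2(|x|\le1)}\le CN,\quad\|\xi\|\le\epsilon^{-1/2}N .
\]
So the term $2\gamma\|\xi\|^2$ and the last two terms of (\ref{B}) are $O(\sqrt\epsilon N^2)$. With an error of the same size we may replace $r$ by $\xi$ in the terms containing $V_x$ and $\tilde g-g$. Since $-\int aV_x\,dx=g+O(\gamma)$, the function $g$ cancels, and
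\[
B\ge2\|w_x\|^2+\epsilon\ip{\xi}{\tilde g\xi}-C\sqrt\epsilon N^2 .
\]
Let $w_1=\int\phi w\,dy$. Then $\ip{\xi}{D\xi}\ge c_0\|\xi^\perp\|^2-2\alpha|w_1(0)|^2$, so for small $\epsilon$,
\begin{equation}\label{B1}
B\ge3c_1N^2+\tfrac32\|w_x\|^2-3\kappa|w_1(0)|^2 .
\end{equation}
Integration by parts gives
\[
2w_1(0)=\sqrt\kappa\ip{\psi_0}{w}-\int\sgn(x)e^{-\kappa|x|}w_1'\,dx,
\]
and hence $2\kappa|w_1(0)|^2\le\kappa^2|\ip{\psi_0}{w}|^2+\|w_x\|^2$. Therefore
\begin{equation}\label{B2}
B\ge3c_1N^2-\tfrac32\kappa^2|\ip{\psi_0}{w}|^2 .
\end{equation}

We can now show that $H$ has no eigenvalues in case (b). Let $Hr=Er$ with $r\in H^2$, and assume without loss that $r$ is even or odd. Equation (\ref{virial}) gives $B(r)=0$. If $r$ is even, then $w_1\equiv0$. If $r$ is odd, then $E\ge E_1$ by (\ref{nobound}), and $r_1=\int\phi r\,dy$ solves $-r_1''+br_1=(E-E_1)r_1$ for $x>1$. A square-integrable solution vanishes beyond the barrier, and hence for all $x\ge1$. In both cases $w_1(1)=0$, so $|w_1(0)|\le\|w_x\|$. As $\kappa\le1/2$, (\ref{B1}) forces $N=0$, that is, $r=0$.

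The third estimate controls the cubic term by $w_x$ alone. For $d=2,3$,
\begin{align}
\|\zeta r^3\|&\le C\|r\|_{H^1}^2\|w_x\|,\label{six}\\
\|\zeta r^2\|^2&\le C\gamma^{-1}\|r\|_{H^1}^2\|w_x\|^2 .\label{four}
\end{align}
The 1D counterpart of (\ref{four}) in \cite{KMM,CM} uses $H^1\subset L^\infty$, which fails here. We adapt Gagliardo's proof of the Sobolev inequality instead.

Take $d=3$ and, by density, $r\in C_c^\infty$. Integrate $\partial_x|w|^4$ from $x$ outward to infinity. Since $\zeta^{-2}$ increases along this path,
\[
\zeta^2|r|^4=\zeta^{-2}|w|^4\le\Phi_0:=4\int\zeta|r|^3|w_x|\,dx .
\]
Also $\zeta|r|^4\le\Phi_j:=4\int\zeta|r|^3|r_{y_j}|\,dy_j$ for $j=1,2$. Thus $\zeta^2|r|^6\le(\Phi_0\Phi_1\Phi_2)^{1/2}$, where each $\Phi_j$ is independent of a different coordinate. The Loomis--Whitney inequality bounds the integral of the right side by $\prod_j\|\Phi_j\|_{L^1(\mathbb R^2)}^{1/2}$. By the Cauchy--Schwarz inequality,
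\[
\|\zeta r^3\|^2\le8\|\zeta r^3\|^{3/2}\big(\|w_x\|\|r_{y_1}\|\|r_{y_2}\|\big)^{1/2},
\]
which gives (\ref{six}). The primitive of $\zeta^{-2}$ that vanishes at $x=0$ is at most $\zeta^{-2}/(2\gamma)$ in modulus. Integration by parts then gives $\int\zeta^{-2}|w|^4\le2\gamma^{-1}\|\zeta r^3\|\|w_x\|$, and (\ref{four}) follows. For $d=2$, apply the 3D result to $r(x,y_1)e^{-y_2^2}$.

We now follow a perturbed soliton. The parameters are chosen in the order $\epsilon$, $s_0$, $\ell$, $\delta$. From here on $C$ may depend on $\epsilon$ but not on $s_0$ or $\ell$, while $C_*$ may depend on all three. For bounded real $n$ and $d\le3$, each $U(0)\in H^1$ generates a unique solution in $C(H^1)\cap C^1(H^{-1})$, which continues as long as its $H^1$ norm is bounded \cite{Cazenave}. It conserves $P$ and
\[
\mathcal E(U)=\ip{U}{HU}-\frac\sigma2\int|U|^4 .
\]

Let $U(0)$ be at distance $\delta$ from $u_{s_*}$, where $s_0<s_*<2s_0$. While $U$ stays near the orbit of $u_{s_*}$, we can write
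\begin{equation}\label{mod}
U=e^{-i\theta}(u_s+r),\quad\re\ip{u_s}{r}=\im\ip{v_s}{r}=0,
\end{equation}
with $s,\theta$ of class $C^1$ in $z$, and $\|r(0)\|_{H^1}+|s(0)-s_*|\le C_*\delta$. This follows from the implicit function theorem, because at $r=0$ the Jacobian of the two constraints is $-\ip{u_s}{v_s}^2\ne0$. Work on an interval $[0,Z]$ where (\ref{mod}) holds with $s\in[s_0,2s_0]$, and where $\rho=\sup_{[0,Z]}\|r\|_{H^1}$ is at most a small number $\rho_*$, depending on $s_0$ and $\ell$ but not on $Z$.

Drop the subscript $s$, and put $\omega=\theta_z-\mu$. Equation (\ref{NLS}) becomes
\begin{equation}\label{req}
ir_z=(H-\theta_z)r+G-\sigma|r|^2r,
\end{equation}
where
\[
G=-\sigma u^2(2r+\bar r)-\sigma u(2|r|^2+r^2)-\omega u-is_zv .
\]
Write $r=r_R+ir_I$ and $\mathcal R=u(2|r|^2+r^2)+|r|^2r$. Differentiate the constraints in (\ref{mod}), using $L_-u=0$ and $(L_--2\sigma u^2)v=(d\mu/ds)u$. The terms linear in $r$ drop out, leaving
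\begin{align*}
s_z\ip{v}{u-r_R}+\omega\ip{u}{r_I}&=-\sigma\ip{u}{\im\mathcal R},\\
s_z\ip{\partial_sv}{r_I}+\omega\ip{v}{u+r_R}&=-\sigma\ip{v}{\re\mathcal R}.
\end{align*}

Since $|a|\le\min(|x|,1/(2\gamma))$, we have $|\zeta Tr|\le|x||w_x|+|w|$. With (\ref{hardy}) this gives
\begin{equation}\label{local}
\|r/m\|+\|(Tr)/m\|\le CN .
\end{equation}
By (\ref{close}), $|u|\le Cs_0m^{-2}$ and $|v|\le Cm^{-2}$. Also $m^{-1}\le\zeta$. The right sides of the system for $s_z,\omega$ are thus at most $C\|r/m\|(\|r/m\|+\|\zeta r^2\|)$, and its matrix is close to $\ip{u}{v}$ times the identity. From (\ref{four}), (\ref{local}) and $N\le C\rho$, we obtain
\begin{gather}
|s_z|+|\omega|\le C_*N^2,\label{sdot}\\
\|mG\|\le(Cs_0^2+C_*\rho)N\le2Cs_0^2N,\label{G}
\end{gather}
if $\rho_*$ is small enough.

The constraints also control the negative term in (\ref{B2}). They imply
\begin{align*}
\re\ip{\psi_0}{w}&=\re\ip{\psi_0-u/(s\zeta)}{w},\\
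\im\ip{\psi_0}{w}&=\im\ip{\psi_0-v/\zeta}{w}.
\end{align*}
After multiplication by $1+\kappa|x|$, each of the two differences has norm at most $\|(1+\kappa|x|)(\psi-\psi_0)\|+C(\gamma+s_0^2)$. By (\ref{weak}), this is as small as we wish if we take first $\epsilon$ and then $s_0$ small. The constant in (\ref{hardy}) is independent of $\epsilon$, so (\ref{B2}) yields $B\ge2c_1N^2$.

Insert $F=G-\sigma|r|^2r$ into (\ref{virial}). By (\ref{local}) and (\ref{G}), the contribution of $G$ is at most $Cs_0^2N^2$ in modulus. For the cubic term, integration by parts gives $2\re\ip{Tr}{|r|^2r}=\frac12\|\zeta r^2\|^2$, and $|\ip{\chi Kr}{|r|^2r}|\le CN\|\zeta r^3\|$. Both are at most $C_*\rho^2N^2$ by (\ref{six}) and (\ref{four}). Hence $dJ/dz\ge c_1N^2$. Since $|J|\le C\rho^2/\gamma$,
\begin{equation}\label{decay}
\int_0^ZN^2dz\le C\rho^2/\gamma .
\end{equation}

This bounds the total power that the soliton can exchange with the radiation. The self-interaction of the radiation conserves $\|r\|^2$, so (\ref{req}) gives $d\|r\|^2/dz=2\im\ip{r}{G}$. Moreover $P(U)=P(u_s)+\|r\|^2$ by (\ref{mod}). From (\ref{local}), (\ref{G}), (\ref{decay}) and $\gamma=s_0^{3/2}$, we find for all $z\le Z$ that
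\begin{multline}\label{balance}
|P(u_{s(z)})-P(u_{s(0)})|=\big|\|r(z)\|^2-\|r(0)\|^2\big|\\
\le Cs_0^2\rho^2/\gamma=Cs_0^{1/2}\rho^2 .
\end{multline}
The right side does not depend on $Z$, and its coefficient is small.

The energy is needed only to bound $\nabla r$. The term of $\mathcal E(u+r)$ linear in $r$ is $2\mu\re\ip{u}{r}=0$, so
\[
\mathcal E(U)=\mathcal E(u_s)+\|\nabla r\|^2+O(\|r\|^2+\rho^4).
\]
Along the family $d\mathcal E=\mu\,dP$, and $P$ is monotone. Thus the change in $\mathcal E(u_s)$ is at most a constant times the change in $P(u_s)$. Conservation of $\mathcal E$ and (\ref{balance}) now give
\[
\rho^2\le C\|r(0)\|_{H^1}^2+C(s_0^{1/2}+\rho^2)\rho^2 .
\]
For small $s_0$ and $\rho_*$, the last term is absorbed. We conclude that $\rho\le C\|r(0)\|_{H^1}\le C_*\delta$ and, by (\ref{balance}), that $|s-s_*|\le C_*\delta$. For small $\delta$ these bounds are strictly better than the ones assumed on $[0,Z]$. By continuity, the solution and its decomposition persist for all $z\ge0$, and (\ref{orb}) holds.

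It remains to prove convergence. By (\ref{sdot}) and (\ref{decay}), $s_z$ is integrable, so $s$ has a limit $s_+$. Put $u_+=u_{s_+}$. The function $\|r/m\|^2$ is integrable in $z$, and its derivative is bounded because $r$ is bounded in $H^1$ and $r_z$ in $H^{-1}$. It therefore tends to zero, which proves (\ref{asy}). Finally, an even perturbation satisfies the constraints in (\ref{mod}) automatically, so $s(0)=s_*$ and $\|r(0)\|_{H^1}=\delta$. Then (\ref{balance}) gives $|P(u_+)-P(u_{s_*})|\le Cs_0^{1/2}\delta^2\le\delta^2$. The theorem is proved.

The construction applies to a wide class of waveguides. In 2D, let $n_0$ be any smooth even profile as in (\ref{index}) with $\int(1+|y|)|n_0|\,dy<\infty$ and at least two guided modes. Then (I) holds. The modes are finite in number and have distinct decay rates, so their squares are linearly independent. We can therefore choose an even, compactly supported $g-1$ giving any prescribed averages, and so satisfy (II) and (III). Thus every such waveguide supports fully stable embedded solitons once a suitable weak defect is added. No fine tuning is needed, since (II) and (III) are strict inequalities, and no condition is needed at the thresholds of the continuum.

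For physics, the result shows that symmetry-breaking noise need not limit the lifetime of an embedded soliton, and it supplies a design rule that involves only overlap integrals of linear modes. Case (b) shows that this can hold even when the localization is created entirely by the nonlinearity. For mathematics, it gives standing waves of a cubic equation which are stable although the Hessian of $\mathcal E-\mu P$ is negative on an infinite-dimensional space, spanned by distant wave packets with energies near $E_0$.

The theorem has limits. It concerns weak defects and low powers, and we have not evaluated the thresholds. It also does not cover the particular $x$-periodic arrays of \cite{Yang10,Delgado}, where the force exerted by the lattice on the radiation is not localized. Stability in those arrays still rests on numerical evidence.

To summarize, we have proved that fully localized embedded solitons in two and three dimensions can be stable over infinite distances against all small finite-energy perturbations. They form continuous families, occur for both signs of the cubic nonlinearity, and in the focusing case need no linear bound state. A perturbed soliton sheds radiation and settles on a nearby member of its family.

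\end{document}
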